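\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\k}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\dd}{\mathrm{d}}
\newcolumntype{P}[1]{>{\raggedright\arraybackslash}p{#1}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{document}
\title{A short proof of a Jacobson--Morozov theorem in even characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a simple algebraic group $G$ in characteristic $2$, Stewart and Thomas determined which nilpotent elements of $\Lie(G)$ lie in a simple $3$-dimensional subalgebra. We give a short proof of their theorem which needs no computer calculation. The classical groups reduce to a single Jordan block and to regular elements. Types $E_6$, $E_7$ and $E_8$ are governed by two parity arguments. We also add one orbit to the list for $E_8$.
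\end{abstract}
\maketitle

\section{Introduction}
Over the complex numbers, the theorem of Jacobson and Morozov places each non-zero nilpotent element of a semisimple Lie algebra in a copy of $\mathfrak{sl}_2$. For the Lie algebra $\g$ of a simple algebraic group in odd characteristic, the same is true apart from one orbit in type $G_2$; see \cite{ST18}. In characteristic $2$ the algebra $\mathfrak{sl}_2$ is nilpotent, and the simple Lie algebra of dimension $3$ is instead
\[\s=\langle e,h,f\rangle,\qquad [e,f]=h,\quad [h,e]=e,\quad [h,f]=f.\]
Stewart and Thomas \cite[Thm.~4.1]{ST24} classified the nilpotent elements of $\g$ that lie in a copy of $\s$. Our purpose is to reprove this classification, stated below as Theorem \ref{main}. Their companion results on $\mathfrak{sl}_2$, $\mathfrak{pgl}_2$ and the equation $[h,e]=e$ are neither used nor reproved.

The original proof writes each classical orbit as a sum of root vectors, changes isogeny type by computing $H^2(\s,\k)$, and constructs triples in type $D$ by congruence cases. Each exceptional orbit is then tested in Magma.

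We work with graded triples, which pass through isogenies automatically. In classical type the obstruction is the trace of $t\frac{\dd}{\dd t}$ on a Jordan block, and the triples of type $A$ serve unchanged in types $C$ and $D$. In type $E$ it suffices to treat distinguished elements. In $E_6$ and $E_8$ the usual proof by orthogonality succeeds unless $e$ commutes with a non-zero toral element. Parity arguments handle that possibility and all of $E_7$. Four orbits in $E_8$ and five in $F_4$ are left, and we settle them directly. The only fact about nilpotent orbits that we import is their classification, with its standard representatives.

One correction emerges. The orbit $D_4(a_1)+A_2$ is absent from the list for $E_8$ in the arXiv version of \cite{ST24}. It belongs there, as already follows from the cases $D_4$ and $A_2$ of that theorem.

Several ingredients are borrowed. From \cite{ST24} we take the test $e\in(\ad e)^2\g$, the shape of the triples for regular elements, the addition of commuting triples, and the use of the natural module to exclude orbits. That paper also notes that orthogonal nilpotent elements are conjugate under the symplectic group into $\mathfrak{gl}_n$, which suggested our treatment of type $D$. The orthogonality argument is classical \cite[\S5.3]{Car85}, and the index in \S\ref{exorbits} imitates Dynkin's. The closest recent work is \cite{Tho26}, where Thomas computes the fusion of nilpotent orbits from maximal subgroups by machine. His tables show that the three distinguished orbits excluded in $E_8$ meet $\Lie(A_1E_7)$. This agrees with Section \ref{excep}, which does not use those tables.

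\section{Preliminaries and notation}

\subsection{Gradings}
Let $\k$ be algebraically closed of characteristic $2$. Let $G$ be a semisimple $\k$-group with Lie algebra $\g$, maximal torus $T$ and root system $\Phi$. We take Chevalley root vectors $e_\alpha$, put $h_\alpha=[e_\alpha,e_{-\alpha}]$, and number the simple roots $\alpha_i$ as in Bourbaki.

For any connected reductive group, semisimple elements of the Lie algebra are conjugate into $\Lie(T)$, and nilpotent elements into the span of the positive root vectors \cite[11.8, 14.26]{Bor91}. There are finitely many nilpotent orbits, and a central isogeny is bijective on nilpotent elements \cite[\S2]{Jan04}. A nilpotent element $e$ is \emph{distinguished} if $C_G(e)$ contains no non-trivial torus.

By a \emph{grading} we mean a rational multiple $\lambda$ of a cocharacter of $G$, together with its weight decomposition $\g=\bigoplus_{i\in\mathbb{Q}}\g_i$. The centraliser $L$ of $\lambda$ has Lie algebra $\g_0$. If $\lambda$ is itself a cocharacter, then its derivative $\dd\lambda\in\g_0$ acts on $\g_i$ as the scalar $i$. The following is standard.

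\begin{lemma}\label{grading}
Every nilpotent $e\neq0$ lies in $\g_1$ for some grading. If $e$ is distinguished, the grading is unique up to conjugacy by $N_G(\k e)$.
\end{lemma}
\begin{proof}
Some orbit meets $\k e$ in infinitely many points, so the character by which $N_G(\k e)$ acts on $\k e$ has infinite image. It is therefore non-trivial on a maximal torus of $N_G(\k e)$, which gives existence. These tori are conjugate, and have dimension $1$ if $e$ is distinguished.
\end{proof}

\subsection{Orbits in classical groups}\label{clorbits}
Let $G$ be $\Sp(V)$ or $\SO(V)$, with bilinear form $(\ ,\ )$. By \cite{Hes79} and \cite[Ch.~5]{LS12}, a nilpotent element $e$ decomposes $V$ as an orthogonal sum of the modules below. Here $U$ has basis $u_0,\dots,u_{m-1}$, with $eu_i=u_{i+1}$ and $u_m=0$.
\begin{itemize}
\item $W(m)$ is $U\oplus U^*$ with its hyperbolic form.
\item For $\SO(V)$, the module $W_l(m)$, where $\frac{m+1}2<l\leq m$, is $U\oplus U^*$ with the same bilinear form and with quadratic form $Q(u+\xi)=\xi(u)+u_{l-1}^*(u)^2$. Over these summands, the sequences $(m_i)$, $(l_i)$ and $(m_i-l_i)$ can be taken strictly decreasing.
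\item If $\dim V$ is odd there is one summand $D(m)$. On it $e$ is regular in $\SO_{2m-1}$, with Jordan blocks of sizes $m$ and $m-1$.
\item For $\Sp(V)$ there are further modules, each containing a vector $v$ with $(ev,v)\neq0$.
\end{itemize}
A distinguished element has no summand $W(m)$.

\subsection{Orbits in exceptional groups}\label{exorbits}
We use the classification in \cite[Thms.~9.1, 16.1, Tables 22.1.1--22.1.5]{LS12}. Each nilpotent element is distinguished in the derived group of a Levi subgroup, and is labelled according to its components in the simple factors. The orbit $W_{m-i}(m)$ of a factor $D_m$ is written $D_m(a_i)$, or $D_m$ if $i=0$. The orbit $W_3(3)+D(1)$ of $B_3\subset F_4$ is written $(B_2)^{(2)}$.

The distinguished orbits are of two kinds. A \emph{standard} one has a label from characteristic $0$. If $G$ is adjoint and $\lambda$ is half the corresponding weighted Dynkin diagram, then $\dim\g_0=\dim\g_1$, and the orbit is represented by any $e$ in the dense $L$-orbit on $\g_1$. In particular $C_L(e)$ is finite. The others are
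\[\begin{array}{ll}
(C_3)^{(2)},\ C_3(a_1)^{(2)},\ (\tilde A_2+A_1)^{(2)}&\text{in }F_4,\\
(A_6)^{(2)}&\text{in }E_7,\\
(D_7)^{(2)},\ D_7(a_1)^{(2)},\ (D_5+A_2)^{(2)}&\text{in }E_8.
\end{array}\]
We quote representatives from \cite[Table 5, arXiv version]{Ste16} for $G_2$ and $F_4$, and from \cite[Table 2]{KST21} in type $E$. A root is written as a word, so that $234^25$ means $\alpha_2+\alpha_3+2\alpha_4+\alpha_5$. A sum of root vectors is specified by listing its roots.

For simply laced $G$, normalise the inner product so that coroots have squared length $2$. The \emph{index} of a distinguished element $e$ is $\iota(e)=2(\lambda,\lambda)$, with $\lambda$ as in Lemma \ref{grading}. A regular element of $A_{m-1}$ has index $(m^3-m)/6$. Table \ref{indices} gives the values $\lambda(\alpha_1),\lambda(\alpha_2),\dots$ for the standard orbits in type $E$. The index is twice the sum of the entries of the inverse Cartan matrix in the rows and columns marked $1$.

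The orbit $(A_6)^{(2)}$ has representative $56$, $67$, $134$, $234$, $245$, $345$, $123^24^25$. Here $\lambda$ has values $(-1,-1,-1,3,-1,2,-1)$, and the index is $63$.

\begin{table}[ht]\small\centering
\begin{tabular}[t]{l|c|c|r}
Orbit&$\lambda$&$\dim\g_0$&$\iota$\\\hline
$E_6$&111111&6&156\\
$E_6(a_1)$&111011&8&84\\
$E_6(a_3)$&100101&12&36\\\hline
$E_7$&1111111&7&399\\
$E_7(a_1)$&1110111&9&231\\
$E_7(a_2)$&1110101&11&159\\
$E_7(a_3)$&1001011&13&111\\
$E_7(a_4)$&1001001&17&63\\
$E_7(a_5)$&0001001&21&39
\end{tabular}\qquad
\begin{tabular}[t]{l|c|c|r}
Orbit&$\lambda$&$\dim\g_0$&$\iota$\\\hline
$E_8$&11111111&8&1240\\
$E_8(a_1)$&11101111&10&760\\
$E_8(a_2)$&11101011&12&520\\
$E_8(a_3)$&10010111&14&400\\
$E_8(a_4)$&10010101&16&280\\
$E_8(b_4)$&10010011&18&232\\
$E_8(a_5)$&10010010&20&184\\
$E_8(b_5)$&00010011&22&160\\
$E_8(a_6)$&00010010&24&120\\
$E_8(b_6)$&00010001&28&88\\
$E_8(a_7)$&00001000&40&40
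\end{tabular}
\medskip
\caption{Standard distinguished orbits in type $E$}\label{indices}
\end{table}

\section{Solving $[e,[e,f]]=e$}
Let $e\in\g$ be nilpotent. Call $f$ a \emph{partner} of $e$ if $e\in\g_1$ and $f\in\g_{-1}$ for some grading, and $h=[e,f]$ satisfies $[h,e]=e$ and $[h,f]=f$. We allow $e=f=0$. Call $e$ \emph{obstructed} if there is no $f\in\g$ with
\begin{equation}\tag{$*$}\label{eq}[e,[e,f]]=e.\end{equation}
If $e\in\g_1$ and $f$ solves \eqref{eq}, then so does the component of $f$ in $\g_{-1}$. We shall find that every nilpotent element either has a partner or is obstructed.

\begin{lemma}\label{test}
If $e\neq0$ has a partner, then $e$ lies in a copy of $\s$. If $e$ is obstructed, it does not.
\end{lemma}
\begin{proof}
In the first case $e,h,f$ are non-zero and have distinct degrees, so they span a copy of $\s$.

Now suppose $e=w+ch$, where $x,h,y$ is a standard basis of a copy of $\s$ and $w\in\langle x,y\rangle$. Then $c$ is an eigenvalue of $\ad e$, with eigenvector $w$ if $w\neq0$ and $x$ otherwise. So $c=0$. Some $f\in\langle x,y\rangle$ then has $[e,f]=h$, and this $f$ solves \eqref{eq}.
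\end{proof}

\begin{lemma}\label{isogeny}
Having a partner and being obstructed are both invariant under central isogenies.
\end{lemma}
\begin{proof}
A central isogeny identifies the gradings of the two groups. Its differential is bijective on nilpotent elements and on $\g_{\pm1}$. By Lemma \ref{grading}, all the equations concerned can be taken to be equations in $\g_{\pm1}$, with unknown $f\in\g_{-1}$.
\end{proof}

\begin{lemma}\label{subsystem}
Let $M_1,\dots,M_r$ be the simple subgroups belonging to the components of a closed subsystem $\Psi\subseteq\Phi$. Let $e=\sum e_i$, with $e_i\in\Lie(M_i)$ nilpotent. If every $e_i$ has a partner in $\Lie(M_i)$, then $e$ has a partner. If some $e_i$ is obstructed in $\Lie(M_i)$, then $e$ is obstructed.
\end{lemma}
\begin{proof}
The $M_i$ commute, so for the first claim we add the gradings and the partners.

For the second, conjugate each $e_i$ under $M_i$ so that it has degree $1$ for a grading in $T\cap M_i$, and add these gradings. Suppose $f\in\g_{-1}$ solves \eqref{eq}. It is a combination of root vectors. The root vectors outside $\Psi$ span an $(\ad e)$-stable subspace, so we may discard them. Then $f=\sum f_i$, with $f_i$ supported on the roots of $M_i$, and $[e_i,[e_i,f_i]]=e_i$ for every $i$.
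\end{proof}

\begin{lemma}\label{blocks}
If $e$ has a Jordan block of size $m\equiv2\pmod4$ on some $G$-module, then $e$ is obstructed. In particular, every non-zero nilpotent element in type $A_1$ is obstructed.
\end{lemma}
\begin{proof}
On the module, \eqref{eq} reads $e=[e^2,f]$. It implies that $\tr(ey)=0$ for every endomorphism $y$ commuting with $e^2$. Identify the block with $\k[t]/(t^m)$, where $e$ acts as $t$. As $m$ is even, we can let $y$ be $\dd/\dd t$ on this block and zero on the others. Then $y$ commutes with $e^2$, but $\tr(ey)=0+1+\dots+(m-1)=1$.
\end{proof}

\begin{lemma}\label{regular}
A regular nilpotent element has a partner in types $G_2$ and $F_4$, in type $A_{m-1}$ if $m\not\equiv2\pmod4$, and in type $B_{m-1}$ if $m\equiv0,1\pmod4$.
\end{lemma}
\begin{proof}
Take $e=\sum e_{\alpha_i}$ and grade by height. If an element $\sum a_i\alpha_i^\vee$ of the coroot lattice is odd on every simple root, then $\sum a_ie_{-\alpha_i}$ is a partner.

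Such an element exists in $G_2$ and $F_4$, where the Cartan determinant is $1$. In $A_{m-1}$ we need a vector in $\Z^m$ with sum zero and entries of alternating parity. There is one because $\lfloor m/2\rfloor$ or $\lceil m/2\rceil$ is even. In $B_{m-1}$ take $(m-1,\dots,2,1)$, which has even sum and so lies in the coroot lattice.
\end{proof}

\section{Embedding nilpotent elements in $\s$-subalgebras}
For classical $G$ we regard nilpotent elements as acting on the natural module $V$, by means of central isogenies.

\begin{theorem}[Stewart--Thomas]\label{main}
Let $G$ be simple, of any isogeny type. A nilpotent element $0\neq e\in\g$ lies in a subalgebra isomorphic to $\s$ precisely in the following cases.
\begin{enumerate}
\item Types $A$, $B$, $D$: no Jordan block of $e$ on $V$ has size $\equiv2\pmod4$.
\item Type $C$: the same condition holds, and $(ev,v)=0$ for all $v\in V$.
\item Type $G_2$: the orbits $G_2$, $G_2(a_1)$.
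\item Type $F_4$: the orbits $F_4$, $F_4(a_1)$, $F_4(a_2)$, $F_4(a_3)$, $B_3$, $(B_2)^{(2)}$, $A_2$, $\tilde A_2$.
\item Type $E_6$: the orbits $A_2$, $2A_2$, $A_3$, $A_4$, $D_4$, $D_4(a_1)$, $D_5$, $D_5(a_1)$, $E_6$, $E_6(a_1)$, $E_6(a_3)$.
\item Type $E_7$: the labels in {\rm(v)}, and $A_3+A_2$, $A_4+A_2$, $A_6$.
\item Type $E_8$: the labels in {\rm(v)} and {\rm(vi)}, and $2A_3$, $A_4+A_3$, $A_7$, $D_4+A_2$, $D_4(a_1)+A_2$, $D_5+A_2$, $D_5(a_1)+A_2$, $D_7$, $D_7(a_1)$, $D_7(a_2)$, $(D_7)^{(2)}$, $E_8$, $E_8(a_i)$ for $1\leq i\leq7$, $E_8(b_5)$, $E_8(b_6)$.
\end{enumerate}
\end{theorem}

By \S\ref{clorbits}, parts (i) and (ii) are the conditions on specifications given in \cite{ST24}. For instance, the summand $D(m)$ contributes the condition $m\not\equiv2,3\pmod4$.

In view of Lemma \ref{test}, it is enough to show that the listed elements have partners and that the rest are obstructed. By Lemma \ref{isogeny} we may choose the isogeny type.

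\begin{lemma}\label{classical}
Let $G$ be $\SL(V)$, $\Sp(V)$ or $\SO(V)$. The elements listed in Theorem \ref{main} have partners, and all other non-zero nilpotent elements are obstructed.
\end{lemma}
\begin{proof}
Suppose $f$ solves \eqref{eq}, and put $h=[e,f]$. Lemma \ref{blocks} gives the condition on Jordan blocks. In type $C$ we also have
\[(ev,v)=(hev,v)+(ehv,v)=(ev,hv)+(hv,ev)=0.\]

Conversely, suppose $e$ is listed. Gradings and partners can be added over the summands of $V$, so we treat one summand at a time. Lemma \ref{regular} deals with a Jordan block in type $A$, with $D(m)$, and, through the subgroup $\SL(U)$, with $W(m)$.

There remains the orthogonal module $W_l(m)=U\oplus U^*$. The Lie algebra of its isometry group is $\{x:(xv,v)=0\text{ for all }v\}$. This depends only on the bilinear form, so it still contains $\mathfrak{sl}(U)$. Let $f\in\mathfrak{sl}(U)$ be the partner from Lemma \ref{regular}, so that $fu_i\in\k u_{i-1}$. Give $u_i$ degree $i-l+1$, and give $u_i^*$ the opposite degree. Since $u_{l-1}$ has degree $0$, this cocharacter preserves $Q$. It gives $e$ and $f$ degrees $1$ and $-1$, so $f$ is a partner here too.
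\end{proof}

\section{The theorem for exceptional groups}\label{excep}
Lemma \ref{subsystem} reduces the problem to distinguished elements. Until the final subsection we assume:
\begin{center}\framebox{$G$ is exceptional and adjoint, and $e$ is distinguished.}\end{center}

\subsection{Two parity arguments}
Here $G$ has type $E$, and $e$ is standard or has label $(A_6)^{(2)}$. Thus $e\in\g_1$ for the cocharacter $\lambda$ of \S\ref{exorbits}. Put $\cc=\{x\in\g_0:[x,e]=0\}$.

\begin{lemma}\label{toral}
If $\cc$ contains an element which is not nilpotent, then $e$ is conjugate to a distinguished element of a subsystem of type
\[A_1A_5\subset E_6,\qquad A_1D_6\text{ or }A_7\subset E_7,\qquad A_1E_7\text{ or }D_8\subset E_8.\]
\end{lemma}
\begin{proof}
The restricted subalgebra $\cc$ then contains some $z\neq0$ with $z^{[2]}=z$. After conjugation, $z\in\Lie(T)$. The map $\alpha\mapsto\dd\alpha(z)$ is a homomorphism $\Z\Phi\to\mathbb{F}_2$, which is non-zero as $G$ is adjoint. The roots in its kernel form a closed subsystem, whose Lie algebra contains the nilpotent element $e$. Since $e$ is distinguished, this subsystem has full rank, and $e$ is distinguished in it. By the theorem of Borel and de Siebenthal it is one of those listed.
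\end{proof}

\begin{lemma}\label{E7}
In type $E_7$, every distinguished element is obstructed.
\end{lemma}
\begin{proof}
All seven indices are odd, so $\lambda$ is not in the coroot lattice. That lattice has index $2$ in the cocharacter lattice, so $\dd\lambda$ lies outside the span $\g'$ of the $e_\alpha$ and $h_\alpha$. Now $\g'$ is the image of the Lie algebra of the simply connected cover, so it contains every nilpotent element.

Suppose $f\in\g_{-1}$ solves \eqref{eq}. Then $\dd\lambda+[e,f]$ lies in $\cc$ but not in $\g'$, and Lemma \ref{toral} applies. A distinguished element of $A_1D_6$ is obstructed, by Lemmas \ref{subsystem} and \ref{blocks}. A distinguished element of $A_7$ has the even index $84$. Both cases are impossible.
\end{proof}

\begin{lemma}\label{E68}
In types $E_6$ and $E_8$, every standard distinguished element outside the orbit $E_8(b_4)$ has a partner.
\end{lemma}
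\begin{proof}
Let $e$ be standard with no partner. The Cartan determinant is odd, so the normalised Killing form reduces to a non-degenerate $G$-invariant symmetric form on $\g$. By invariance, $[e,\g_{-1}]$ is the orthogonal complement of $\cc$ in $\g_0$.

The element $\dd\lambda$ is fixed by $L$ and orthogonal to all root vectors. It is therefore orthogonal to every nilpotent element of $\g_0=\Lie(L)$. If $\cc$ consisted of nilpotent elements, we would have $\dd\lambda=[e,f]$ with $f\in\g_{-1}$, and $f$ would be a partner. So Lemma \ref{toral} applies.

In the case $D_8$, the element $e$ has the form $\sum W_{l_i}(m_i)$, with $m_i\geq2$ and $\sum m_i=8$. By Lemma \ref{classical}, some $m_i$ is $2$ or $6$, and either way some $m_i$ is $2$. Then $e$ is conjugate into $D_2D_6\subset A_1E_7$.

In all cases we may therefore write $e=e_\alpha+e'$, where $e'$ is distinguished in the subalgebra $\m$ of type $A_5$ or $E_7$ orthogonal to $\alpha$. By Lemma \ref{grading} we may take $\lambda=\frac12\alpha^\vee+\lambda'$, where $\lambda'$ is a grading in $T$ for $e'\in\m$. Let $X$ be the span of the $e_\gamma\in\g_0$ with $\langle\gamma,\alpha^\vee\rangle=1$. Then
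\begin{equation}\label{count}
\iota(e)=\iota(e')+1,\qquad \dim\g_0=\dim\m_0+1+2\dim X.
\end{equation}

We claim that $\dim X$ is even. The weight $2$ space of $\alpha^\vee$ is $\k e_\alpha$, so the equation
\[[y,[x,e]]=b(x,y)\,e_\alpha\]
defines a bilinear form $b$ on $X$. As $e_\alpha\notin\g_0$, the root vectors in $X$ commute. Hence $x^{[2]}=0$ for $x\in X$, and $b$ is alternating.

Suppose $x=\sum x_\gamma e_\gamma\neq0$ is in the radical of $b$. The element $[x,e]$ is a combination of the $e_{\alpha-\gamma}$ with $e_\gamma\in X$, so $[x,e]=0$. Let $u_\gamma$ denote the root homomorphisms. The element $u(t)=\prod u_\gamma(tx_\gamma)$ of $L$ now sends $e$ to $e'+p(t)e_\alpha$, where $p$ is a polynomial with $p(0)=1$. Whenever $p(t)\neq0$, some $\alpha^\vee(s)u(t)$ fixes $e$. This contradicts the finiteness of $C_L(e)$. So $b$ is non-degenerate, and the claim follows.

By Table \ref{indices}, the only solutions of \eqref{count} are these:
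\[\begin{array}{c|ccccc}
e'&A_5&E_7&E_7(a_1)&E_7(a_2)&E_7(a_5)\\
e&E_6(a_3)&E_8(a_3)&E_8(b_4)&E_8(b_5)&E_8(a_7)\\\hline
\dim X&3&3&4&5&9
\end{array}\]
Thus $e$ has label $E_8(b_4)$.
\end{proof}

\subsection{The remaining distinguished orbits}

\begin{lemma}\label{b4}
The orbit $E_8(b_4)$ is obstructed.
\end{lemma}
\begin{proof}
We find a point of the dense $L$-orbit on $\g_1$. The derived group of $L$ is a quotient of $\SL(A)\times\SL(B)\times\SL(C)$, where $A,B,C$ have dimensions $2,2,3$ and belong to the nodes $\{3\}$, $\{2\}$, $\{5,6\}$. We have
\[\g_1=A\oplus\Hom(C,\Hom(B,A))\oplus C\oplus\k,\]
and the centre of $L$ scales the four summands independently.

For a general element $(v,\varphi,c,a)$, the map $\varphi$ is injective, with image $\{x:\tr(xy)=0\}$ for some isomorphism $y:A\to B$. Use $y$ and $\varphi$ to identify $B$ with $A$ and $C$ with $\mathfrak{sl}(A)$. For general $c$ and $v$, the square $c^2$ is a non-zero scalar and $v,cv$ is a basis of $A$. Rescale so that $c^2=1$ and $a=1$. In this basis $c=E_{12}+E_{21}$, and we give $C$ the basis $E_{12}$, $E_{11}+E_{22}$, $E_{21}$.

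Moving these bases to weight bases, we see that the dense orbit contains an element whose four components are supported on
\[1;\qquad 456,\ 245,\ 345,\ 234;\qquad 7,\ 567;\qquad 8.\]
The root $245$ is orthogonal to the other seven. So this element lies in a subsystem $A_1E_7$ and has a non-zero component in $A_1$. Apply Lemmas \ref{subsystem} and \ref{blocks}.
\end{proof}

For the next two lemmas, recall the multiplication in types $E$ and $F$. If $\alpha+\beta$ is a root then $[e_\alpha,e_\beta]=e_{\alpha+\beta}$, unless $\alpha,\beta$ are short and $\alpha+\beta$ is long, when the bracket is zero.

\begin{lemma}\label{yes}
The standard distinguished orbits of $G_2$ and $F_4$ have partners, and so does $(D_7)^{(2)}$.
\end{lemma}
\begin{proof}
Lemma \ref{regular} covers the regular orbits. The representatives $2$, $1^32$ of $G_2(a_1)$ and $2$, $12$, $23^2$, $123^24^2$ of $F_4(a_3)$ involve only long roots. They are therefore distinguished in $A_2$ and $D_4$ respectively, and have partners by Lemma \ref{classical}.

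In each row below, $e\in\g_1$, $f\in\g_{-1}$ and $[e,f]=\dd\lambda$, so $f$ is a partner. We write $h_i$ for $h_{\alpha_i}$.
\begin{center}\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|P{3.2cm}|P{3.3cm}|P{2.3cm}|l}
Orbit&$e$&$f$&$\lambda$&$[e,f]$\\\hline
$F_4(a_1)$&$1$, $2$, $23$, $34$&$-1$, $-2$, $-4$, $-34$&$1,1,0,1$&$h_1+h_2+h_3+h_4$\\\hline
$F_4(a_2)$&$4$, $34$, $12$, $23^2$&$-12$, $-23^2$&$0,1,0,1$&$h_1+h_3$\\\hline
$(D_7)^{(2)}$&$1$, $234$, $245$, $345$, $456$, $567$, $678$, $12345678$&$-234$, $-245$, $-567$, $-678$, $2345$, $2456$, $5678$&$1,-2,-2,5$, $-2,-2,5,-2$&$h_3+h_8$
\end{tabular}
\end{center}
The only root vectors arising in $[e,f]$ are those for $3$ in the first row, and for $12345$, $234^25^26$ and $2345678$ in the last. Each arises twice and cancels.
\end{proof}

\begin{lemma}\label{no}
The five orbits in Table \ref{obstr} are obstructed.
\end{lemma}
\begin{proof}
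Equation \eqref{eq} says that $[e^{[2]},f]=e$, and $e^{[2]}$ is the sum of the brackets of unordered pairs of root vectors in $e$. Write $f_\beta$ for the coefficient of $e_\beta$ in $f$. The table gives the coefficients in $[e^{[2]},f]$ of a few vectors $e_\gamma$. They are found by subtracting from $\gamma$ each root of $e^{[2]}$.

For each orbit these coefficients sum to $0$. The corresponding coefficients of $e$ sum to $1$, since only the first $\gamma$ occurs in $e$.
\end{proof}

\begin{table}[ht]\small\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|P{3.3cm}|P{4cm}|P{4.3cm}}
Orbit&$e$&$e^{[2]}$&$\gamma$: coefficient of $e_\gamma$\\\hline
$(C_3)^{(2)}$&$4$, $123$, $23^2$, $12^23^24^2$&$1234$, $23^24$, $12^33^44^2$&$23^2$: $f_{-12^23^24^2}$\newline $-234$: $f_{-12^23^24^2}$\\\hline
$C_3(a_1)^{(2)}$&$12$, $23^24$, $123^24^2$, $12^23^44^2$&$12^23^24$, $1^22^33^44^2$&$123^24^2$: $f_{-12^23^2}$\newline $4$: $f_{-12^23^2}$\\\hline
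$(\tilde A_2+A_1)^{(2)}$&$234$, $123^24$, $23^24^2$, $12^23^2$&$12^23^34^2$, $12^33^44^2$&$12^23^2$: $f_{-23^24^2}$\newline $123$: $f_{-23^24^2}$\\\hline
$D_7(a_1)^{(2)}$&$5$, $8$, $13$, $45$, $78$, $2456$, $3456$, $234^2567$&$1345$, $123456$, $245678$, $345678$, $234^25^267$, $234^25678$, $123^24^2567$&$3456$: $f_{-78}$\newline $234^256$: $f_{-78}$\\\hline
$(D_5+A_2)^{(2)}$&$78$, $678$, $12345$, $13456$, $234^25$, $23456$, $24567$, $34567$&$1345678$, $2345678$, $12345678$, $234^25678$, $123^24^25^267$, $123^24^35^26$, $1234^25^26^27$&$23456$: $f_{-78}$\newline $234^256$: $f_{-78}+f_{-1345}$\newline $234567$: $f_{-1345}+f_{-8}$\newline $234^2567$: $f_{-8}$
\end{tabular}
\medskip
\caption{Five obstructed orbits}\label{obstr}
\end{table}

\subsection{Assembling the lists}
\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{classical} we may take $G$ exceptional. Write $e$ as a sum of distinguished elements of the simple factors of a Levi subgroup. We have shown that each component either has a partner or is obstructed. By Lemmas \ref{test} and \ref{subsystem}, $e$ lies in a copy of $\s$ exactly when every component has a partner.

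For the classical factors that occur, \S\ref{clorbits} and Lemma \ref{classical} leave the components
\[A_2,\ \tilde A_2,\ A_3,\ A_4,\ A_6,\ A_7,\ B_3,\ (B_2)^{(2)},\quad\text{and}\quad D_m,\ D_m(a_i)\ \text{ for }m=4,5,7.\]
(A form $W_l(4)+W_3(3)$ in $D_7$ is ruled out by the inequalities of \S\ref{clorbits}.) For the exceptional factors, Lemmas \ref{E7}--\ref{no} leave $(D_7)^{(2)}$ and the standard distinguished orbits of $G_2$, $F_4$, $E_6$ and $E_8$ other than $E_8(b_4)$.

Finally, the disconnected subdiagrams of an exceptional Dynkin diagram built from these factors are $2A_2$ in $E_6$, $E_7$ and $E_8$; $A_3+A_2$ and $A_4+A_2$ in $E_7$ and $E_8$; and $2A_3$, $A_4+A_3$, $D_4+A_2$ and $D_5+A_2$ in $E_8$. This gives the lists (iii)--(vii).
\end{proof}

\end{document}
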